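\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hpth}[thm]{Hypothesis}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
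\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ambro's theorem on minimal log discrepancies]
{A short proof of Ambro's theorem on minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambro showed that lower semi-continuity of minimal log discrepancies
amounts to an inequality between a point and its specializations. He
established this inequality in codimension at most $3$ and for toric
pairs. We reprove his theorem without the classification of $3$-fold
singularities and without jet schemes. The classification is replaced
by a count of lengths on one curve, followed by five monomial
substitutions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The {\em minimal log discrepancy} $a(\eta;B)$ measures how singular a
log variety $(X,B)$ is at a Grothendieck point $\eta$ (the definitions
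are recalled in Section 1). Shokurov \cite{Sh} introduced it for the
needs of the minimal model program, and conjectured that it never
exceeds $\codim\eta$. Ambro \cite{Am} proposed two refinements of this
bound.

\begin{hpth}\label{lsc}
Each closed point $x$ of a log variety $(X,B)$ has a neighborhood $U$
such that $a(x;B)\le a(x';B)$ for all closed points $x'\in U$.
\end{hpth}

\begin{hpth}\label{ineq}
Any two points $\eta,\xi$ of a log variety $(X,B)$ with
$\eta\in\bar\xi$ satisfy
$$
a(\eta;B)\le a(\xi;B)+\codim(\eta,\xi).
$$
\end{hpth}

Our purpose is a simpler proof of the main result of \cite{Am}.

\begin{mthm}
\begin{enumerate}
\item A log variety satisfies Hypothesis~\ref{lsc} if and only if it
satisfies Hypothesis~\ref{ineq}.
\item The inequality of Hypothesis~\ref{ineq} is true when
 \begin{itemize}
 \item[a)] $\codim\eta\le 3$, or
 \item[b)] $X$ is toric and $B$ is torus invariant.
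 \end{itemize}
\end{enumerate}
\end{mthm}

The difficult part is (2a). Its proof in \cite{Am} uses the minimal
model program, results on surface singularities, and adjunction. Above
all it uses the bound $a(x;0)\le 2$ for a singular terminal $3$-fold
point. This bound is taken from Reid's description of the points of
index one \cite{Re} and the computations of Markushevich \cite{Mk} and
Kawamata \cite{Ka}, the last of which depends on Mori's classification
\cite{Mo}. Kawakita \cite[3.1]{Kk} recovered Reid's result from
Riemann--Roch and vanishing theorems. His method gives $a(x;0)\le3$, and
he refers to jet schemes for the improvement at singular points.

Jet schemes also yield semi-continuity in all dimensions for nonsingular
varieties \cite{EMY}, local complete intersections \cite{EM}, and
quotient and hyperquotient singularities \cite{Na,NS}. Proofs for
arbitrary log varieties have recently been announced by Landi \cite{La},
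through motivic integration on Artin stacks, and by Liu, whose preprint
we know only from the account in \cite{GNS}.

We use none of these theorems. We keep two existence statements of the
minimal model program (Theorem~\ref{mmp}) and some textbook facts
(Facts~\ref{facts}), and we shorten the rest in two ways.
\begin{itemize}
\item We first make the {\em pair} terminal. For $\xi\ne\eta$, the
right-hand side of the inequality then equals
$\codim\eta-\mult_\xi B$. No induction, adjunction, or discussion of the
size of $a(\xi;B)$ is needed.
\item We prove the bound $a(x;0)\le2$ directly. The conductor of a
general curve section shows in a few lines that a singular terminal
point of index one has an equation $z^2+f$ with $\ord f\le3$. Nothing
more about the singularity is needed.
\end{itemize}

Several ingredients are borrowed. Studying the point through general
hyperplane sections goes back to \cite{Re}. The intersection number in
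Lemma~\ref{double} is the one that Kawakita computes by Riemann--Roch on
a surface. The reduction to index one is standard, and appears in
\cite{Ms,Kk}. The use of weighted blow-ups on the double point is
Markushevich's \cite{Mk}; see also \cite{Ms}. Lemma~\ref{descent} is a
form of an observation of Lehn and Pacienza \cite{LP}
(cf.\ \cite[2.5]{La}). Parts (1) and (2b) were already elementary, and
our proofs of them are shortened versions of Ambro's.

Section 1 contains the definitions and the quoted results. Parts (1),
(2a) and (2b) are proved in Sections 2, 3 and 4 respectively.

\section{Prerequisites}

Varieties are defined over a field $k$ of characteristic $0$. We write
$\eta_W$ for the generic point of $W$, and
$\codim(\eta,\xi)=\codim\eta-\codim\xi$ for $\eta\in\bar\xi$.

\begin{defn}
A {\em log pair} $(X,B)$ consists of a normal variety and an
$\R$-divisor with $K_X+B$ $\R$-Cartier. It is a {\em log variety} if
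$B\ge0$. Given a proper birational morphism $\mu:Y\to X$ with $Y$
normal, define $B_Y$ by $K_Y+B_Y=\mu^*(K_X+B)$. A prime divisor
$E\subset Y$ has {\em center} $\mu(\eta_E)$ and {\em log discrepancy}
$a(E;B)=1-\mult_EB_Y$. For $\eta\ne\eta_X$, the number $a(\eta;B)$ is
the infimum of $a(E;B)$ over all $Y$ and $E$ with center $\eta$. One
puts $a(\eta_X;B)=0$.

The pair is {\em log canonical} if all $a(E;B)$ are non-negative, and
{\em klt} if they are all positive. It is {\em terminal} if $a(E;B)>1$
for all exceptional $E$. We call $X$ terminal if $(X,0)$ is.
\end{defn}

\begin{lem}\label{snc}
Let $\mu:Y\to X$ be a log resolution of a log canonical pair $(X,B)$.
For $\zeta\in Y$ and $\eta\in X$,
$$
a(\zeta;B_Y)=\codim\zeta-\mult_\zeta B_Y,\qquad
a(\eta;B)=\min_{\mu(\zeta)=\eta}a(\zeta;B_Y).
$$
\end{lem}

\begin{proof}
Let $\zeta\ne\eta_Y$. Choose regular parameters $z_j$ at $\zeta$ such
that locally $B_Y=\sum(1-a_j)\dv z_j$, with $a_j\ge0$. Logarithmic forms
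pull back to logarithmic forms, so $(Y,\sum\dv z_j)$ is log canonical
near $\zeta$. Hence a divisor $E$ with center $\zeta$ satisfies
$$
a(E;B_Y)\ge\sum a_j\ord_Ez_j\ge\sum a_j=\codim\zeta-\mult_\zeta B_Y.
$$
The blow-up of $\zeta$ gives equality. The second formula now follows
from the definition, since only finitely many values occur.
\end{proof}

\begin{rem}\label{red}
The following reductions will be used.

i) {\em We may assume that $(X,B)$ is log canonical.} Suppose it is not
log canonical near a point $\eta$ of codimension at least $2$. On a log
resolution there are a divisor $E$ with $a(E;B)<0$ and a point
$\zeta\in E\setminus\{\eta_E\}$ over $\eta$. Blow up $\zeta$, and then
repeatedly blow up the intersection of the newest exceptional divisor
with the transform of $E$. Each repetition adds $a(E;B)$ to the log
discrepancy, so $a(\eta;B)=-\infty$. Moreover, Hypothesis~\ref{lsc} is
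obvious on curves, and Hypothesis~\ref{ineq} is obvious when
$\codim\eta\le1$. So neither is affected by deleting the closed set where
the pair is not log canonical.

ii) {\em We may assume that $k$ is algebraically closed.} By
Lemma~\ref{snc}, the projection $X_{\bar k}\to X$ preserves minimal log
discrepancies. It is open and surjective, it preserves codimensions, and
specializations lift along it. So we may replace $X$ by the components
of $X_{\bar k}$.

iii) {\em In} (2a) {\em we may assume that $\dim X\le3$.} Take $X$
affine, and choose regular functions $t_1,\dots,t_d$ that give a
transcendence basis of $k(\eta)$. The generic fiber of
$(t_1,\dots,t_d):X\to\A^d$ is a variety of dimension $\codim\eta$ over
$k(t_1,\dots,t_d)$. It contains $\eta$ and $\xi$, and by Lemma~\ref{snc}
their minimal log discrepancies are unchanged. Then apply ii).
\end{rem}

From now on $k$ is algebraically closed and $(X,B)$ is log canonical.
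Apart from resolution of singularities, our only deep input is the
following.

\begin{thm}[{\cite[Theorem 1.2, Corollary 1.4.3]{BCHM}}]\label{mmp}
Let $X$ be a normal quasi-projective variety.
\begin{itemize}
\item[i)] There is a projective birational morphism $Y\to X$ such that
$(Y,0)$ is a klt log variety and $K_Y$ is nef over $X$.
\item[ii)] If $(X,B)$ is a klt log variety, there is a projective
birational morphism $Y\to X$ such that $K_Y$ is $\Q$-Cartier and
$(Y,B_Y)$ is a terminal log variety.
\end{itemize}
\end{thm}

We need this only for $\dim X\le3$. It is proved over $\mathbb C$, and
holds over $k$ by the Lefschetz principle. The proof in \cite{BCHM} uses
neither semi-continuity of minimal log discrepancies nor the
classification of terminal singularities.

\begin{facts}\label{facts}
We also use four standard statements.
\begin{itemize}
\item[a)] (Negativity, \cite[3.39]{KM}, \cite[3.6.2]{BCHM}.) Let $\mu$
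be a projective birational morphism of normal varieties. If $D$ is
$\R$-Cartier, $-D$ is $\mu$-nef and $\mu_*D\ge0$, then $D\ge0$.

\item[b)] (\cite[5.18, 5.22, 5.10]{KM}.) A terminal variety is
nonsingular in codimension $2$ and Cohen--Macaulay.

\item[c)] (Index one cover, \cite[5.19--5.21]{KM}.) Let $x$ be a closed
point of a terminal $3$-fold $X$, and let $r$ be the index of $K_X$ at
$x$. Near $x$ we have $X=X'/G$, where $G$ is cyclic of order $r$, $X'$
is terminal and $K_{X'}$ is Cartier. There is one point $x'$ over $x$,
and $G$ acts freely elsewhere. A divisor $E'$ with center $x'$ lies over
a divisor $E$ with center $x$, and $a(E';0)=\rho\cdot a(E;0)$, where
$\rho$ is the ramification index.

\item[d)] (Gorenstein curves, cf.\ \cite[IV.11]{Se}.) Let $R$ be the
local ring of a reduced curve at a closed point, and suppose that
$\omega_R$ is free, with generator $\sigma$. Let $\tilde R$ be the
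normalization and $\fc$ the conductor, i.e.\ the largest ideal of
$\tilde R$ contained in $R$. Then duality gives
$$
\omega_{\tilde R}=\Hom_R(\tilde R,\omega_R)=\fc\sigma,\qquad
\dim_kR/\fc=\dim_k\tilde R/R.
$$
\end{itemize}
\end{facts}

\section{The mld at a general closed point}

\begin{thm}\label{equiv}
Hypotheses~\ref{lsc} and~\ref{ineq} are equivalent for $(X,B)$.
\end{thm}

\begin{prop}\label{general}
Let $W\subseteq X$ be closed and irreducible. Then
$$
a(x;B)=a(\eta_W;B)+\dim W
$$
for all closed points $x$ of a dense open subset of $W$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Assume Hypothesis~\ref{lsc}. Take a general closed point $x\in\bar\eta$,
its neighborhood $U$, and a general closed point $x'\in U\cap\bar\xi$.
Then
$$
a(\eta;B)+\dim\bar\eta=a(x;B)\le a(x';B)=a(\xi;B)+\dim\bar\xi.
$$

Assume Hypothesis~\ref{ineq}. Fix a closed point $x$, and let $S$ be the
set of closed points $x'$ with $a(x';B)<a(x;B)$. If $W$ is an
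irreducible component of $\bar S$, then $S\cap W$ is dense in $W$. Thus
$a(\eta_W;B)+\dim W<a(x;B)$, which forces $x\notin W$. So we can take
$U=X\setminus\bar S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{general}]
Take a log resolution $\mu:Y\to X$ and a simple normal crossing divisor
$D\supseteq\Supp B_Y$. If $W\ne X$, arrange that $\mu^{-1}(W)$ is a union
of components of $D$. A {\em stratum} is $Y$ itself or an irreducible
component of an intersection of components of $D$. Let $T(\zeta)$ be the
smallest stratum containing a point $\zeta$. If $\zeta$ maps into $W$,
so does $T(\zeta)$. By Lemma~\ref{snc},
$$
a(\zeta;B_Y)=a(\eta_{T(\zeta)};B_Y)+\codim(\zeta,\eta_{T(\zeta)}).
$$
Hence $a(\eta_W;B)=\min_{T\in\cT}a(\eta_T;B_Y)$, where $\cT$ is the set
of strata with image $W$.

A general closed point $x\in W$ avoids the images of the strata that map
to proper subsets of $W$. Also, for each $T\in\cT$ the fiber $T_x$ is
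non-empty and has pure codimension $\dim W$ in $T$. So each $\zeta$ over
$x$ satisfies
$$
T(\zeta)\in\cT,\qquad \codim(\zeta,\eta_{T(\zeta)})\ge\dim W.
$$
If $\zeta$ is a generic point of $T_x$ with $T\in\cT$, this forces
$T(\zeta)=T$, and the codimension equals $\dim W$. Taking the minimum
over all $\zeta$ gives the formula.
\end{proof}

\section{The inequality up to codimension $3$}

By Remark~\ref{red}.iii), part (2a) is a consequence of the next
statement.

\begin{thm}\label{three}
Hypothesis~\ref{ineq} holds if $\dim X\le3$.
\end{thm}

The only information needed about singular $3$-fold points is the
following bound.

\begin{prop}\label{two}
If $x$ is a singular point of a terminal $3$-fold $X$, then
$a(x;0)\le2$.
\end{prop}

\begin{lem}\label{descent}
Let $\mu:Y\to X$ be proper and birational, with $Y$ normal and
$B_Y\ge0$. If $(Y,B_Y)$ satisfies Hypothesis~\ref{ineq}, so does
$(X,B)$.
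\end{lem}

\begin{proof}
Let $\xi'\in Y$ be any point over $\xi$. Its closure maps onto
$\bar\xi$. Let $\eta'$ be a generic point of the fiber of this map over
$\eta$. Then $\codim(\eta',\xi')\le\codim(\eta,\xi)$ by Krull's height
theorem, so
$$
a(\eta;B)\le a(\eta';B_Y)\le a(\xi';B_Y)+\codim(\eta,\xi).
$$
Take the infimum over $\xi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
{\em Step 1: We may assume that $(X,B)$ is terminal and $K_X$ is
$\Q$-Cartier.} The question is local, so we start with $X$
quasi-projective. On the model $Y$ of Theorem~\ref{mmp}.i), the divisor
$-B_Y$ is nef over $X$, and so $B_Y\ge0$ by negativity. By
Lemma~\ref{descent} we may therefore assume that $(X,0)$ is klt. Then
$B$ is $\R$-Cartier, and $(X,\lambda B)$ is klt for $0<\lambda<1$. By
Lemma~\ref{snc}, the minimal log discrepancies of $(X,\lambda B)$ tend
to those of $(X,B)$ as $\lambda\to1$. So we may assume that $(X,B)$ is
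klt. Now apply Theorem~\ref{mmp}.ii) and Lemma~\ref{descent}.

In particular $X$ is terminal. We may suppose $\xi\ne\eta$. Then
$\codim\xi\le2$, so $X$ is nonsingular at $\xi$. Put $m=\mult_\xi B$.

\smallskip
{\em Step 2: We have $m\le1$ and $a(\xi;B)=\codim\xi-m$.} This is clear
if $\codim\xi\le1$, so let $\codim\xi=2$. The blow-up of $\xi$ gives a
divisor of log discrepancy $2-m$, hence $m<1$. Any divisor $E$ with
center $\xi$ is reached by blowing up its successive centers
$\xi=\xi_0,\dots,\xi_l$, all of codimension $2$ \cite[2.45]{KM}. Let
$E_j$ be the exceptional divisor of the blow-up of $\xi_j$. The strict
transform of $B$ has multiplicity $m_j\le m$ at $\xi_j$, so
$$
a(E;B)=1+\sum_{j=0}^l(1-m_j)\ord_EE_j\ge2-m.
$$

\smallskip
{\em Step 3:} It remains to show that $a(\eta;B)\le\codim\eta-m$. If $X$
is nonsingular at $\eta$, the blow-up of $\eta$ gives
$$
a(\eta;B)\le\codim\eta-\mult_\eta B\le\codim\eta-m.
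$$
Otherwise $\codim\eta=3$, and Proposition~\ref{two} gives
$a(\eta;B)\le a(\eta;0)\le2\le3-m$.
\end{proof}

We derive Proposition~\ref{two} from the following lemma.

\begin{lem}\label{double}
Let $x$ be a singular point of a terminal $3$-fold $X$ with $K_X$
Cartier. Near $x$, the variety $X$ is a hypersurface $F=0$ in a
nonsingular $4$-fold $A$. In suitable regular parameters at $x$,
$$
F\equiv z^2+f(y,s,t)\mod (z,y,s,t)^7,
$$
where $f$ is a polynomial of order $2$ or $3$.
\end{lem}

\begin{proof}
Shrink $X$ so that it is affine, $x$ is its only singular point, and
$\omega_X$ has a generator $\omega$. Let $\fm$ be the ideal of $x$. Take
a resolution $Y\to X$ that is an isomorphism away from $x$, with
$\fm\cO_Y=\cO_Y(-Z)$. Let $K_Y$ be the divisor of $\omega$ on $Y$. Since
$X$ is terminal, $K_Y$ is effective and has the same support as $Z$.

Let $h_1,h_2$ be general linear combinations of generators of $\fm$, and
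write their divisors on $Y$ as $H_i+Z$. By Bertini's theorem,
$\tilde C=H_1\cap H_2$ is a nonsingular curve that meets $Z$ in a finite
set. As $X$ is Cohen--Macaulay, $C=(h_1=h_2=0)\subset X$ is a reduced
curve with normalization $\tilde C$, and $\omega_C$ is generated by
$\sigma=\Res(\omega/h_1h_2)$. Computing the residue on $Y$, we see that
the divisor of $\sigma$ on $\tilde C$ is $(K_Y-2Z)|_{\tilde C}$.

Let $(R,\fn)$ be the local ring of $C$ at $x$. In the notation of
Facts~\ref{facts}.d), put
$$
\delta=\dim\tilde R/R=\dim R/\fc,\qquad
e=\dim\tilde R/\fn\tilde R=Z\cdot\tilde C.
$$
The colength of $\fc$ in $\tilde R$ is the number of poles of $\sigma$.
Therefore
$$
2\delta=2e-K_Y\cdot\tilde C<2e.
$$
On the other hand,
$$
\delta=\dim\tilde R/\fn-1=e-1+\dim\fn\tilde R/\fn.
$$
Hence $\delta=e-1$ and $\fn=\fn\tilde R$. The second equality has two
consequences. First, $\fn\subseteq\fc$, so $\delta\le1$ and $e\le2$.
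Second, $\fn$ is an invertible ideal of $\tilde R$, so
$\dim\fn/\fn^2=e$. Since $x$ is singular, we get
$$
4\le\dim\fm/\fm^2\le e+2\le4.
$$
Thus $X$ is a hypersurface $F=0$, and $C$ is its section by a
nonsingular surface. This plane curve has $\delta=1$, so it has a node
or an ordinary cusp.

In particular $F$ has order $2$. Completing the square gives
$F=z^2+f(y,s,t)$ in formal coordinates, with $\ord f\ge2$. The equation
of a node or an ordinary cusp is not a square modulo terms of order $4$,
so $\ord f\le3$. Finally, truncate $f$ and approximate the coordinates by
regular functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
{\em Step 1:} Suppose that $K_X$ is Cartier, and use Lemma~\ref{double}.
Give $z,y,s,t$ positive integer weights $w=(w_1,w_2,w_3,1)$, with sum
$|w|$. Let $F_w$ be the part of $F$ of lowest weight, and let $d$ be
that weight. We claim:
\begin{center}
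if $F_w(z,y,s,1)$ has a simple irreducible factor, then
$a(x;0)\le|w|-d$.
\end{center}
Indeed, the substitution $(z,y,s)=(t^{w_1}u_1,t^{w_2}u_2,t^{w_3}u_3)$
defines a nonsingular chart of the weighted blow-up of $A$ at $x$. On it
$F=t^dF'$, with $F'|_{t=0}=F_w(u,1)$. The simple factor defines a
surface $E\subset(t=0)$, and $t,F'$ are regular parameters at $\eta_E$.
So the strict transform $F'=0$ of $X$ is nonsingular at $\eta_E$, and
$\ord_Et=1$. The generator of $\omega_X$ becomes
$$
\Res\frac{dz\wedge dy\wedge ds\wedge dt}{F}=
t^{|w|-1-d}\,\Res\frac{du_1\wedge du_2\wedge du_3\wedge dt}{F'}.
$$
Hence $a(E;0)=|w|-d$.

\smallskip
{\em Step 2:} Let $f_i$ be the part of $f$ of degree $i$. If $f_2=0$,
then $f_3\ne0$. After a linear change of coordinates, either $f_3$ has a
simple factor not proportional to $t$, or $f_3=y^3$. In the latter case
write
$$
f_4\equiv p_4(s,t)+y\,p_3(s,t)\mod y^2,\qquad p_5=f_5(0,s,t),
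$$
and change $s,t$ linearly so that $s$ divides $p_5$. Use the first line
of the table whose condition holds.
$$
\begin{array}{l|c|c|l}
\text{condition}&w&d&F_w\\ \hline
f_2\ne0&(1,1,1,1)&2&z^2+f_2\\
f_3\text{ is not a cube}&(2,1,1,1)&3&f_3\\
p_4\ne0&(2,2,1,1)&4&z^2+p_4\\
p_3\ne0&(3,2,1,1)&5&y\,p_3+p_5\\
\text{otherwise}&(3,2,2,1)&6&z^2+y^3+\cdots
\end{array}
$$
In the last line $d=6$ because $y^2$ divides $f_4$ and $t^5$ does not
occur in $f_5$.

Now set $t=1$. In lines 1, 3 and 5 we get $z^2+g(y,s)$ with $g\ne0$,
which is square-free. In line 2 there is a simple factor by the choice
of coordinates. In line 4 there is one because the polynomial has degree
$1$ in $y$. Each line has $|w|-d=2$. This proves the proposition when
$K_X$ is Cartier.

\smallskip
{\em Step 3:} In general, write $X=X'/G$ as in Facts~\ref{facts}.c). If
$x'$ is singular, then $a(x;0)\le a(x';0)\le2$. Otherwise $r>1$, and a
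generator of $G$ multiplies suitable regular parameters at $x'$ by
$\epsilon^{b_1},\epsilon^{b_2},\epsilon^{b_3}$, where $\epsilon$ is a
primitive $r$-th root of unity. As $x'$ is an isolated fixed point, we
can take $0<b_i<r$. Inverting the generator replaces $b_i$ by $r-b_i$,
so we may assume that $\sum b_i\le3r/2$.

The exceptional divisor $E'$ of the blow-up with weights $(b_1,b_2,b_3)$
has $a(E';0)\le\sum b_i$. Its function field is generated by Laurent
monomials of weight $0$, on which $G$ acts trivially. So its
ramification index is $r$, and $a(x;0)\le\frac1r\sum b_i\le\frac32$.
\end{proof}

\section{The toric case}

We use the notation of \cite{Fu}. The reductions i) and ii) of
Remark~\ref{red} keep the pair toric. By Theorem~\ref{equiv}, part (2b)
follows from the next statement.

\begin{prop}
Let $X$ be toric and $B$ invariant. Let $\sigma$ be a cone of the fan
and $x\in\orb(\sigma)$ a closed point. Then $a(x;B)\le a(x';B)$ for all
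closed points $x'$ of the affine open set $U_\sigma$.
\end{prop}

\begin{proof}
Let $v_i\in N$ be the primitive generators of the rays of $\sigma$, and
let $b_i\in[0,1]$ be the corresponding coefficients of $B$. Since
$K_X+B$ is $\R$-Cartier, there is a linear form $\varphi$ with
$\varphi(v_i)=1-b_i$. The toric divisor of a primitive vector
$v\in\sigma$ has log discrepancy $\varphi(v)\ge0$. For each face $\tau$
of $\sigma$ we have
$$
a_\tau:=a(\eta_{\orb(\tau)};B)=\min\{\varphi(v);\ v\in N\cap\relint\tau\}.
$$
Indeed, toric divisors give the inequality $\le$. Conversely, on a toric
log resolution $Y$, a point $\zeta$ over $\eta_{\orb(\tau)}$ lies in the
orbit of a cone $\tau'$ with $\relint\tau'\subseteq\relint\tau$.
Lemma~\ref{snc} gives $a(\zeta;B_Y)\ge\varphi(v)$, where $v$ is the sum
of the primitive generators of $\tau'$.

The torus acts transitively on each orbit and preserves $B$. So
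Proposition~\ref{general} gives $a(x';B)=a_\tau+\dim\orb(\tau)$ for every
closed point $x'\in\orb(\tau)$. Every face of $\sigma$ is reached by
passing repeatedly to facets. It is therefore enough to show that
$a_\gamma\le a_\tau+1$ when $\tau$ is a facet of a face $\gamma$. Let $v$
compute $a_\tau$, and choose $v_i\in\gamma\setminus\tau$. Then
$v+v_i\in\relint\gamma$, so
$a_\gamma\le\varphi(v)+\varphi(v_i)\le a_\tau+1$.
\end{proof}

\end{document}
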